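\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\starstar}{2^{*\!*}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\begin{document}

\title{Uniqueness and breaking positivity for ground states of biharmonic equations with Rellich potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\footnotesize We consider the dilation invariant equation
$$
\Delta^2u=\lambda|x|^{-4}u+|x|^{-\beta}|u|^{q-2}u\quad\textrm{in $\R^N$,}
$$
with $N\ge5$, $q>2$ and $\beta=N-q(N-4)/2$. We prove that the radial ground state is unique and nondegenerate for every $\lambda$ below the Rellich constant. Uniqueness was known for $\lambda\ge-(N-2)^2$. Below that value all radial solutions change sign, and there are infinitely many of them. We also find an explicit range of negative $\lambda$ in which the unconstrained ground state is radial.

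\bigskip
\noindent
\textbf{Keywords:} biharmonic operator, Rellich potential, uniqueness, nondegeneracy, breaking positivity, breaking symmetry.

\medskip
\noindent
\textit{2020 Mathematics Subject Classification:} 35J30, 35A02, 34C37, 26D10.
\end{abstract}

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq:problem}
\begin{cases}
\Delta^2u=\lambda|x|^{-4}u+|x|^{-\beta}|u|^{q-2}u&\textrm{in $\R^N$}\\
u\in \mathcal D^{2,2}(\R^N)~,\quad u\neq 0,
\end{cases}
\end{equation}
under the standing hypotheses
\begin{equation}\label{eq:ass}
N\ge5~,\quad q>2~,\quad \beta=N-q\,\frac{N-4}{2}~,\quad\lambda<\gamma_N^2~,\quad\textrm{where }\gamma_N=\frac{N(N-4)}4 .
\end{equation}
The number $\gamma_N^2$ is the Rellich constant. Two solutions are regarded as equal if they differ by a sign and by a dilation $u(x)\mapsto t^{\frac{N-4}{2}}u(tx)$. A {\em radial ground state} is a radial solution that achieves
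$$
S_q^{\rm rad}(\lambda)=\inf_{\substack{u\in \mathcal D^{2,2}(\R^N)\setminus\{0\}\\ u=u(|x|)}}
\frac{\displaystyle\int_{\R^N}\big(|\Delta u|^{2}-\lambda|x|^{-4}|u|^{2}\big)dx}
{\displaystyle\Big(\int_{\R^N}|x|^{-\beta}|u|^{q}dx\Big)^{2/q}}.
$$
Every extremal is a multiple of a radial ground state.

Bhakta and Musina \cite{BM} showed that radial ground states always exist. They also proved \cite[Theorem 1.2]{BM} that for $\lambda\ge-(N-2)^2$ problem (\ref{eq:problem}) has just one radial solution, which is positive. Their proof, based on work of Amick and Toland \cite{AT}, passes to the equation
\begin{equation}\label{eq:ODE}
w''''-2A\,w''+B^2w=|w|^{q-2}w\quad\textrm{on $\R$.}
\end{equation}
Here the bound on $\lambda$ reads $A\ge B$, which is the condition for the linear part to split into two operators obeying the maximum principle. They asked whether radial ground states change sign for very negative $\lambda$, and whether (\ref{eq:ODE}) has nodal solutions for $A<B$.

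Later classification results, such as \cite{FK,Yan}, also assume $A\ge B$, and so does the nondegeneracy theorem for (\ref{eq:ODE}) in \cite{BCSN}. For $A<B$ and $q$ an even integer, symmetry of ground states can be obtained by Fourier rearrangement \cite{LS,BLS}. To our knowledge their uniqueness was open in this regime; see \cite{KR} for a recent account. Our main result removes the lower bound on $\lambda$.

\begin{Theorem}\label{T:unique}
Assume (\ref{eq:ass}). Then (\ref{eq:problem}) has exactly one radial ground state $u$. After a dilation, $u(x)=|x|^{4-N}u(x/|x|^2)$. Moreover, every radial solution $v\in\mathcal D^{2,2}(\R^N)$ to
$$
\Delta^2v=\lambda|x|^{-4}v+(q-1)|x|^{-\beta}|u|^{q-2}v
$$
is a multiple of $\frac{N-4}2u+x\cdot\nabla u$.
\end{Theorem}

The next result shows that Theorem \ref{T:unique} is the most that can hold in the whole range. Both positivity and uniqueness among all radial solutions fail as soon as $\lambda$ crosses $-(N-2)^2$.

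\begin{Theorem}\label{T:sharp}
Assume (\ref{eq:ass}) and $\lambda<-(N-2)^2$.
\begin{enumerate}
\item[(i)] Every radial solution to (\ref{eq:problem}) changes sign infinitely many times, both near $0$ and near infinity.
\item[(ii)] Problem (\ref{eq:problem}) has infinitely many distinct radial solutions.
\end{enumerate}
\end{Theorem}

Part $(i)$ is the familiar behavior of orbits near a saddle-focus. The mechanism behind $(ii)$ goes back to Devaney \cite{De}; see also \cite{Ha}, the results of \cite{CT,BCT} on the quadratic nonlinearity, and \cite{BS}, where transversality is replaced by a global condition. The new ingredient is a transversal homoclinic orbit for all values of the parameters, which Theorem \ref{T:unique} provides.

Theorems \ref{T:unique} and \ref{T:sharp} are deduced in Section \ref{S:radial} from the study of (\ref{eq:ODE}) in Section \ref{S:ODE}. The idea is to prescribe the maximum of $w$ rather than its $L^q$ norm. This leads to a problem on a half-line with a nonnegative Lagrangian. We show that its minimizers stay in the region where the potential is convex once they have entered it, and that up to that moment a comparison principle holds in the $(w,w')$ plane. Cutting and pasting in this plane is a technique from \cite{KV,Pe}. For the use of $|w'|^2$ and $|w'|^{3/2}$ as functions of $w$, see \cite{PT,BV}.

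\medskip

For $q\le\starstar=2N/(N-4)$, let $S_q(\lambda)$ be the infimum of the same quotient without the symmetry constraint. By \cite{BM}, $S_q(\lambda)=S_q^{\rm rad}(\lambda)$ if $\lambda\ge0$, and symmetry breaks if $\lambda<-(q-1)(N-1)^2/(q-2)^2$. We know of no symmetry result for $\lambda<0$. Put $K=N-1+2\gamma_N$ and
\begin{align*}
\lambda_1(q)&=\gamma_N^2-\frac{K}{q+2}\left[\frac{2q(N-1)}{q-2}-(\gamma_N+2)(q-2)-\frac{K(q-2)^2(2q-1)}{4(3q-2)}\right],\\
\lambda_2(q)&=\gamma_N^2-\theta_N\,\frac{(N-1)K}{q-2}~,\qquad \theta_N=\frac{N^2-4N+8}{N^2-5N+9}\le\frac{13}9 .
\end{align*}

\begin{Theorem}\label{T:symmetry}
Assume (\ref{eq:ass}).
\begin{enumerate}
\item[(i)] Let $q\le\frac{2(N-1)}{N-3}$. Then $\lambda_1(q)<0$, and for $\lambda>\lambda_1(q)$ the extremals for $S_q(\lambda)$ are exactly the nonzero multiples of the radial ground state.
\item[(ii)] If $q\le\starstar$ and $\lambda\le\lambda_2(q)$, then $S_q(\lambda)<S_q^{\rm rad}(\lambda)$.
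\end{enumerate}
\end{Theorem}

As $q\to2$ we have $(q-2)\lambda_1(q)\to-(N-1)K$ and $\lambda_2(q)/\lambda_1(q)\to\theta_N$. Thus the transition takes place at the scale $(q-2)^{-1}$. For $q$ close to $2$ and $\lambda_1(q)<\lambda<-(N-2)^2$, the unconstrained ground state is unique, radial and sign-changing. We do not determine the exact symmetry region, which for second-order equations was found in \cite{DEL16}. Theorem \ref{T:symmetry} is proved in Section \ref{S:symmetry}.

\medskip
{\small
\noindent{\bf Notation}

All functions are real valued unless otherwise stated, $\R_+=(0,\infty)$, and $\|\cdot\|_p$ is the $L^p$ norm. By $\mathcal D^{2,2}(\R^N)$ we mean the completion of $C_c^\infty(\R^N)$ in the norm $\|\Delta u\|_2$. Primes denote derivatives of functions of $s$, and of the potentials $F,G$ below. Derivatives with respect to the level $x=w(s)$ are written as subscripts.
}

\section{Ground states of a fourth order ODE}\label{S:ODE}

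In this section $q>2$, $A\ge0$ and $B>0$ are arbitrary. We set
$$
Q(w)=\int_\R\big(|w''|^2+2A|w'|^2+B^2|w|^2\big)ds~,\qquad I=\inf_{w\in H^2(\R)\setminus\{0\}}\frac{Q(w)}{\|w\|_q^2}.
$$
A {\em ground state} is a solution to (\ref{eq:ODE}) that achieves $I$. The substitution $w(s)=B^{2/(q-2)}\tilde w(\sqrt B s)$ turns $(A,B)$ into $(A/B,1)$, so in all the proofs of this section we take $B=1$. The equation is then
\begin{equation}\label{eq:F}
w''''-2Aw''+F'(w)=0~,\qquad F(x)=\frac{x^2}2-\frac{|x|^q}q .
\end{equation}
Two levels play a role:
$$
c=(q-1)^{-\frac1{q-2}}<1<h_*=(q/2)^{\frac1{q-2}}<\sqrt e .
$$
The potential $F$ is positive for $0<|x|<h_*$, increasing on $[0,1]$, convex on $[-c,c]$ and concave on $[c,\infty)$. Its derivative $F'$ is concave on $[0,\infty)$. We put $G=\sqrt{2F}$ on $[-h_*,h_*]$. One checks directly that
$$
G'(x)=(1-x^{q-2})\Big(1-\frac2qx^{q-2}\Big)^{-1/2}
$$
is decreasing on $(0,h_*)$.

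A solution $w\in H^2(s_0,\infty)$ to (\ref{eq:F}) lies in $H^4(s_0,\infty)$. Hence the conserved quantity
$$
H=-w'w'''+\frac12|w''|^2+A|w'|^2-F(w)
$$
vanishes. In terms of $P=w'''-Aw'$ we therefore have
\begin{equation}\label{eq:P}
2w'P=|w''|^2-2F(w)~,\qquad P'=Aw''-F'(w).
\end{equation}
On an interval where $w'\ne0$ we can regard $Y=|w'|^2$ and $z=|w'|^{3/2}$ as functions of $x=w$. From $H=0$ we get
\begin{equation}\label{eq:Y}
Y_x=2w''~,\quad Y_{xx}=2A+\frac{|w''|^2-2F}{Y}~,\quad z_{xx}=\frac32\big(Az^{-1/3}-Fz^{-5/3}\big).
\end{equation}
We shall also use that, for $\phi\in H^4(s_0,\infty)$,
\begin{equation}\label{eq:parts}
\int_{s_0}^\infty\!\big(|\phi''|^2+2A|\phi'|^2-\phi(\phi''''-2A\phi'')\big)ds=\big(\phi\phi'''-\phi'\phi''-2A\phi\phi'\big)(s_0).
\end{equation}

\subsection{Minimizers with prescribed height}

For $0<h<h_*$ we minimize
$$
J_+(w)=\int_0^\infty\Big(\frac12|w''|^2+A|w'|^2+F(w)\Big)ds
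$$
on the set
$$
\mathcal K_h=\{w\in H^2(\R_+)~|~w(0)=h,~w'(0)=0,~|w|\le h\}.
$$
A solution to this problem will be called an {\em $h$-minimizer}.

\begin{Lemma}\label{L:exist}
For every $h\in(0,h_*)$ there exists an $h$-minimizer. Any $h$-minimizer $w$ solves (\ref{eq:F}), satisfies $|w|<h$ on $\R_+$, and has $|w''|=G(w)>0$ at each of its critical points. Moreover,
\begin{equation}\label{eq:simple}
(w,w')(\sigma_2)\ne\pm(w,w')(\sigma_1)\quad\textit{whenever }0\le\sigma_1<\sigma_2 .
\end{equation}
\end{Lemma}

\proof
On $[-h,h]$ the potential is bounded below by a positive multiple of $x^2$. So the direct method gives existence.

Suppose that $(w,w')(\sigma_2)=\pm(w,w')(\sigma_1)$. The function equal to $w$ on $[0,\sigma_1]$ and to $\pm w(\cdot+\sigma_2-\sigma_1)$ afterwards is in $\mathcal K_h$. By minimality, $w\equiv0$ on $[\sigma_1,\sigma_2]$. This cannot happen for $\sigma_1=0$, so $|w|<h$ on $\R_+$. Hence $w$ solves (\ref{eq:F}). By uniqueness for the Cauchy problem it does not vanish on any interval, and (\ref{eq:simple}) follows.

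Similarly, $w$ and $w'$ have no common zero, since otherwise we could continue $w$ by $0$. The statement on critical points now follows from (\ref{eq:P}).
\QED

In particular $w''(0)=-G(h)<0$. We denote by $s_1\in(0,\infty]$ the first positive critical point of $w$, so that $w'<0$ on $(0,s_1)$.

\begin{Lemma}\label{L:shape}
Let $w$ be an $h$-minimizer with $s_1<\infty$, and put $a=-w(s_1)$. Then $0<a<1$, $|w|<a$ on $(s_1,\infty)$, and $w'''(s_1)<0$.
\end{Lemma}

\proof
Let $\ell=w(s_1)$. Then $\ell\ne0$ and $s_1$ is a strict local minimum point. For $x\in[\ell,h]$, let $y(x)$ be the value of $|w'|$ at the point of $[0,s_1]$ where $w=x$. The function $y$ is continuous, positive on $(\ell,h)$, and zero at the endpoints.

Suppose that $|w(\sigma)|=|\ell|$ for some $\sigma>s_1$, and take the first such $\sigma$. For a suitable choice of $v=\pm w$ we have $v>\ell=v(\sigma)$ on $(s_1,\sigma)$. Let $\sigma'$ be the last critical point of $v$ in $[s_1,\sigma)$, so that $v$ decreases on $[\sigma',\sigma]$. The function $|v'|-y(v)$ is negative at $\sigma'$ and nonnegative at $\sigma$. It therefore vanishes in $(\sigma',\sigma]$, against (\ref{eq:simple}). Since $w(\infty)=0$, we conclude that $|w|<|\ell|$ on $(s_1,\infty)$. This forces $\ell<0$.

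Assume now that $a\ge1$. Then $0<h-a<a$, because $h<2$. The function $r\mapsto y(a+r)-y(-a+r)$ is positive at $r=0$ and negative at $r=h-a$. Let $r_0\in(0,h-a)$ be one of its zeros. Choose $\sigma_1<\sigma_2<s_1$ with $w(\sigma_1)=a+r_0$ and $w(\sigma_2)=-a+r_0$. The three arcs
$$
w|_{[0,\sigma_1]}~,\qquad (w+2a)|_{[\sigma_2,s_1]}~,\qquad -w|_{[s_1,\infty)},
$$
placed one after the other, form a function $\tilde w\in\mathcal K_h$. For $0\le r\le a$, concavity gives $F'(a+r)+F'(a-r)\le2F'(a)\le0$, whence $F(a+r)\le F(a-r)$. Thus $F(w+2a)\le F(w)$ on $[\sigma_2,s_1]$. As the interval $(\sigma_1,\sigma_2)$ has been removed, $J_+(\tilde w)<J_+(w)$, a contradiction. So $a<1$.

Finally, $xF'(x)\ge0$ for $|x|\le1$, and (\ref{eq:parts}) gives $-a\,w'''(s_1)>0$.
\QED

If $h>c$, there is a unique $s_c\in(0,s_1)$ with $w(s_c)=c$. The next lemma is the central estimate of the paper.

\begin{Lemma}\label{L:key}
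Let $h\in(c,h_*)$ and let $w$ be an $h$-minimizer. Then $|w|\le c$ on $[s_c,\infty)$. Moreover, there is $\tau\in(s_c,s_1)$ such that
$$
w(\tau)>0~,\qquad w''(\tau)>0~,\qquad w''<G(w)\quad\textit{on }[0,\tau].
$$
\end{Lemma}

\proof
Put $g=w''-G(w)$. Then $g(0)<0$, and by (\ref{eq:P})
\begin{equation}\label{eq:g}
2w'P=g\,\big(w''+G(w)\big).
\end{equation}

\noindent{\em Step 1: reduction.}
Suppose first that $s_1<\infty$. Since $P(s_1)<0$ and $w''(s_1)>0$, we have $g>0$ in a left neighborhood of $s_1$. Let $(\sigma,s_1)$ be the largest interval on which $g>0$. There $P<0$, hence $w'''<0$, and so
$$
G(a)=w''(s_1)<w''(\sigma)=G(w(\sigma)).
$$
Since $w(\sigma)>-a$ and $G\le G(a)$ on $[-a,a]$, it follows that $w(\sigma)>a$.

Consequently, if $g$ has no zero in $(0,s_1)$ then $s_1=\infty$. In that case $w$ is positive and decreasing, $w''>0$ at arbitrarily large points, and the lemma holds.

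Otherwise, let $s_0\in(0,s_1)$ be the first zero of $g$, and put
$$
b=w(s_0)~,\quad y=-w'(s_0)>0~,\quad m=w''(s_0)=G(b)~,\quad M=F'(b).
$$
By the above and Lemma \ref{L:shape}, $b>0$ and $|w|\le b$ on $[s_0,\infty)$. It is enough to prove that $b<c$, for then we can take $\tau$ slightly smaller than $s_0$. We assume $b\ge c$ and seek a contradiction.

By (\ref{eq:g}), $P(s_0)=0$ and $P>0$ just before $s_0$. Hence $P'(s_0)\le0$, and
\begin{equation}\label{eq:s0}
w'''(s_0)=-Ay~,\qquad 0\le Am\le M .
\end{equation}

\noindent{\em Step 2: a lower bound for $h$.}
By concavity, $F(x)\le\tilde F(x):=F(b)+M(x-b)$ for $x\ge b$. The polynomial
$$
p(t)=b+yt+\frac m2t^2-\frac M{24}t^4
$$
solves $p''''+\tilde F'(p)=0$ with zero Hamiltonian. It increases on an interval $[0,t_*)$, from $b$ to $p_*=\sup_{t\ge0}p(t)\le\infty$. As a function of $x=p\in[b,p_*)$, the quantity $\tilde z=|p'|^{3/2}$ solves $\tilde z_{xx}=-\frac32\tilde F\tilde z^{-5/3}$.

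Let $z$ be the function in (\ref{eq:Y}) associated with $w|_{[0,s_0]}$. Then $z$ and $\tilde z$ have the same Cauchy data at $x=b$. On $[b,\min\{h,p_*\})$ we have
$$
(z-\tilde z)_{xx}\ge\frac32\tilde F\big(\tilde z^{-5/3}-z^{-5/3}\big)=k(x)(z-\tilde z),
$$
with $k$ continuous and nonnegative. Hence $z\ge\tilde z$. Since $z(h)=0$, we infer that $h\ge p_*$. In particular $M>0$, that is, $b<1$.

We introduce the normalized quantities
$$
\kappa=\sqrt{M/b}=\sqrt{1-b^{q-2}}~,\qquad r=\frac m{\kappa b}~,\qquad\eta=\frac y{b\sqrt\kappa}~,\qquad\alpha=\frac A\kappa .
$$
From $b^{q-2}\ge1/(q-1)$ and (\ref{eq:s0}) we obtain
\begin{equation}\label{eq:r}
r^2=\frac{1-\frac2qb^{q-2}}{1-b^{q-2}}\ge1+\frac1q~,\qquad0\le\alpha\le\frac1r<1 .
\end{equation}
The inequality $h\ge p(3/\sqrt\kappa)$ reads
\begin{equation}\label{eq:back}
\frac hb\ge3\eta+\frac92\,r-\frac{19}8 .
\end{equation}

\noindent{\em Step 3: a lower bound for $\eta$.}
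On $[s_0,\infty)$ we have $wF'(w)\ge\kappa^2w^2$. Put $\mu=\sqrt{2(A+\kappa)}$. By (\ref{eq:parts}) and (\ref{eq:s0}),
\begin{align*}
y(m+Ab)&\ge\int_{s_0}^\infty\big(|w''|^2+2A|w'|^2+\kappa^2w^2\big)ds\\
&=\int_{s_0}^\infty(w''+\mu w'+\kappa w)^2ds+\mu(y^2+\kappa b^2)-2\kappa by .
\end{align*}
Dropping the last integral and dividing by $\kappa by$, we get
$$
r+\alpha+2\ge\sqrt{2(1+\alpha)}\,(\eta+\eta^{-1}).
$$
Now $\sqrt{2(1+\alpha)}\ge\sqrt2+\alpha/2$ on $[0,1]$, and $\eta+\eta^{-1}\ge2$. Using also $2\eta+\eta^{-1}\ge2\sqrt2$, we find
$$
r+2\ge\sqrt2\,(\eta+\eta^{-1})\ge4-\sqrt2\,\eta .
$$
Thus $3\eta\ge2\sqrt2\,\eta\ge4-2r$, and (\ref{eq:back}) yields
\begin{equation}\label{eq:final}
\frac52\,r+\frac{13}8\le\frac hb<\frac{h_*}c=\Big[\Big(1+\frac{q-2}2\Big)\big(1+(q-2)\big)\Big]^{\frac1{q-2}}.
\end{equation}
The right hand side decreases with $q$. It equals $3$ at $q=3$, and it is always less than $e^{3/2}<9/2$. If $q\ge3$, the left hand side exceeds $33/8>3$. If $q\le3$, then $r\ge2/\sqrt3$ by (\ref{eq:r}), and the left hand side is at least $5/\sqrt3+13/8>9/2$. In both cases (\ref{eq:final}) is false.
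\QED

\begin{Lemma}\label{L:unique}
Let $h\in(c,h_*)$ and let $w$ be an $h$-minimizer with $w'''(0)\ge0$. Then $P\ge0$ on $[0,s_c]$, and $w$ is the only $h$-minimizer.
\end{Lemma}

\proof
Take $\tau$ as in Lemma \ref{L:key}. On $[0,\tau]$ we have $g<0$, so (\ref{eq:g}) gives $w''=-G(w)+2w'P/g$. Since $F'=GG'$, the second identity in (\ref{eq:P}) becomes
$$
P'-\frac{2Aw'}{g}\,P=-G(w)\big(A+G'(w)\big).
$$
The function $A+G'(w(s))$ increases with $s$. Hence the product of $P$ with the integrating factor is first nondecreasing and then nonincreasing, and it attains its minimum at an endpoint. We have $P(0)=w'''(0)\ge0$, and $P(\tau)>0$ by (\ref{eq:g}). So $P\ge0$ on $[0,\tau]$. Equivalently, $|w''|^2\le2F(w)$ there.

Let $w_1=w$, and suppose that $w_2$ is a different $h$-minimizer. The two functions have the same derivatives at $0$ up to order two, so $j=w_2'''(0)-w_1'''(0)\ne0$. Along their first descents, regard $Y_i=|w_i'|^2$ and $m_i=w_i''$ as functions of $x\in[c,h]$. By (\ref{eq:Y}), the difference $d=Y_2-Y_1$ satisfies
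$$
d_{xx}=\frac{m_1+m_2}{2Y_2}\,d_x+\frac{2F-m_1^2}{Y_1Y_2}\,d\quad\textrm{on }[c,h).
$$
The coefficient of $d$ is nonnegative. Therefore $d\,d_x$, multiplied by a positive integrating factor, is nondecreasing in $x$. By Taylor's formula,
$$
d_x=2(m_2-m_1)=2j\sqrt{2(h-x)/G(h)}+O(h-x)\quad\textrm{as }x\to h .
$$
Since $d(h)=0$, we have $d\,d_x<0$ near $h$, and hence also at $x=c$.

Translate $w_1,w_2$ so that both reach the level $c$ for the first time at $s=0$, and put $\phi=w_2-w_1$. By Lemma \ref{L:key}, both functions stay in $[-c,c]$ for $s\ge0$, and $F'$ is increasing on this interval. So (\ref{eq:parts}) gives
$$
0\le\int_0^\infty\!\Big(|\phi''|^2+2A|\phi'|^2+\big(F'(w_2)-F'(w_1)\big)\phi\Big)ds=-\phi'(0)\phi''(0).
$$
The right hand side equals $(\sqrt{Y_2}-\sqrt{Y_1})(m_2-m_1)$ at $x=c$, which has the sign of $d\,d_x$. This is a contradiction.
\QED

\subsection{Uniqueness and nondegeneracy}

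\begin{Theorem}\label{T:ODE}
Let $q>2$, $A\ge0$ and $B>0$.
\begin{enumerate}
\item[(i)] Up to translations and sign, (\ref{eq:ODE}) has exactly one ground state $w$, and $w$ can be taken to be even.
\item[(ii)] Every solution $\phi\in H^2(\R)$ to
\begin{equation}\label{eq:lin}
\phi''''-2A\phi''+B^2\phi=(q-1)|w|^{q-2}\phi
\end{equation}
is a multiple of $w'$.
\end{enumerate}
\end{Theorem}

\noindent{\bf Proof of $(i)$.}
Let $E_\pm$ be the set of $h\in(0,h_*)$ for which some $h$-minimizer satisfies $\pm w'''(0)\ge0$. Clearly $E_+\cup E_-=(0,h_*)$.

By (\ref{eq:F}) and the interpolation inequality $\|w''\|_\infty^2\le C\|w\|_\infty\|w''''\|_\infty$, all minimizers have uniformly bounded derivatives up to order four. So if $w_n$ are $h_n$-minimizers and $h_n\to h$, a subsequence converges in $C^3_{\rm loc}([0,\infty))$ to a solution $w$ of (\ref{eq:F}) with $|w|\le h$.

Suppose that $h\in(0,h_*)$, and let $v$ be an $h$-minimizer. Then $J_+(w_n)\le J_+(h_nv/h)\to J_+(v)$, and by Fatou's lemma $w$ is an $h$-minimizer. Hence $E_\pm$ are relatively closed in $(0,h_*)$.

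Suppose instead that $h=h_*$ and $w_n'''(0)\ge0$. Then
$$
w(0)=h_*~,\quad w'(0)=w''(0)=0~,\quad w'''(0)\ge0~,\quad w''''(0)=-F'(h_*)>0,
$$
which contradicts $w\le h_*$. Hence $E_+$ misses a left neighborhood of $h_*$. On the other hand, (\ref{eq:parts}) with $s_0=0$ shows that $E_-$ misses $(0,1]$.

By connectedness there exists $h\in E_+\cap E_-$, and $h>1$. By Lemma \ref{L:unique} the $h$-minimizer $w$ is unique, so $w'''(0)=0$. Its even extension, still called $w$, solves (\ref{eq:F}) on $\R$.

Put $J(v)=\frac12Q(v)-\frac1q\|v\|_q^q$, so that for $v\ne0$
$$
\max_{t>0}J(tv)=\Big(\frac12-\frac1q\Big)\big(Q(v)/\|v\|_q^2\big)^{\frac q{q-2}}.
$$
Take any $v\in H^2(\R)\setminus\{0\}$. After a translation and a multiplication by a constant, we may assume that $v(0)=h=\|v\|_\infty$. Then $v(s)$ and $v(-s)$ both restrict to elements of $\mathcal K_h$, and
$$
\max_{t>0}J(tv)\ge J(v)\ge2J_+(w)=J(w)=\max_{t>0}J(tw).
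$$
Equality forces both halves of $v$ to be $h$-minimizers, that is, $v=w$. Thus $w$ achieves $I$, and every extremal is a multiple of a translate of $w$.
\QED

\noindent{\bf Proof of $(ii)$.}
Let $w$ be the even function just found. The Wronskian of $\phi$ and $w'$ is constant and vanishes at infinity. This gives
\begin{equation}\label{eq:W}
w'\phi'''-w''\phi''+(w'''-2Aw')\phi'+F'(w)\phi=0 .
\end{equation}
We can treat the even and the odd part of $\phi$ separately.

Let $\phi$ be even. If $\phi(0)=0$, then $\phi''(0)=0$ by (\ref{eq:W}), and $\phi\equiv0$. Otherwise we normalize $\phi(0)=w(0)$, so that $w-\phi\in H^2_0(\R_+)$. Since $w$ is an $h$-minimizer and $|w|<h$ on $\R_+$, the form
$$
\mathcal B(\psi)=\int_0^\infty\big(|\psi''|^2+2A|\psi'|^2+F''(w)\psi^2\big)ds
$$
is nonnegative on $C_c^\infty(\R_+)$, hence on $H_0^2(\R_+)$. But $\phi$ and $w$ are even and $\phi$ solves (\ref{eq:lin}), so
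$$
\mathcal B(w-\phi)=\mathcal B(w)=-(q-2)\int_0^\infty|w|^qds<0,
$$
a contradiction.

Let $\phi$ be odd. Subtracting a multiple of $w'$, we can assume that $\phi(0)=\phi'(0)=\phi''(0)=0$. Suppose that $\phi'''(0)\ne0$, and put $\rho=w'\phi'-w''\phi$. Then $\rho'=w'\phi''-w'''\phi$, and (\ref{eq:W}) gives $w'\rho''=2w''\rho'-2P\rho$. By Lemma \ref{L:unique},
$$
\Big(\frac{\rho\rho'}{|w'|^2}\Big)'=\frac{|\rho'|^2}{|w'|^2}-\frac{2P\rho^2}{(w')^3}\ge0\quad\textrm{on }(0,s_c].
$$
As $s\to0$ we have $\rho'\sim w''(0)\phi'''(0)s^2$, so $\rho\rho'>0$ for small $s>0$. Hence $\rho\rho'>0$ at $s_c$.

Now let $\psi$ be the function obtained from $\phi$ by subtracting the multiple of $w'$ that makes $\psi(s_c)=0$. This does not change $\rho$, so $\rho=w'\psi'$ and $\rho'=w'\psi''$ at $s_c$. Since $F''(w)\ge0$ on $[s_c,\infty)$, formula (\ref{eq:parts}) yields $\psi'(s_c)\psi''(s_c)\le0$, a contradiction. Therefore $\phi'''(0)=0$ and $\phi\equiv0$.
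\QED

\begin{Remark}
For $A=0$, Theorem \ref{T:ODE} applies to the one-dimensional biharmonic Schr\"odinger equation, and for $q=4$ to the so-called pure quartic soliton. By scaling, it shows that the extremal for
$$
\|w\|_q\le C\,\|w''\|_2^{\frac{q-2}{4q}}\|w\|_2^{\frac{3q+2}{4q}}\quad\textit{on }H^2(\R)
$$
is unique up to translations, dilations and multiples. Our proof does not cover $-B<A<0$, a range that does not occur in (\ref{eq:problem}).
\end{Remark}

\subsection{The saddle-focus case}

\begin{Theorem}\label{T:focus}
Let $q>2$ and $0\le A<B$.
\begin{enumerate}
\item[(i)] Every nontrivial solution $w\in H^2(\R)$ to (\ref{eq:ODE}) changes sign infinitely many times as $s\to\pm\infty$.
\item[(ii)] Equation (\ref{eq:ODE}) has infinitely many even solutions in $H^2(\R)$, no two of which agree up to translation and sign.
\end{enumerate}
\end{Theorem}

\proof
Choose $\zeta=\alpha+i\omega$ with $\alpha,\omega>0$ and $\zeta^2=A+i\sqrt{1-A^2}$. Put
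$$
\psi=w''-\bar\zeta^2w~,\qquad U=\zeta\psi+\psi'~,\qquad V=\zeta\psi-\psi' .
$$
Then $(U,V)\in\mathbb C^2$ are linear coordinates on the phase space $\R^4$, and (\ref{eq:F}) becomes the $C^1$ system
$$
U'=\zeta U+|w|^{q-2}w~,\quad V'=-\zeta V-|w|^{q-2}w~,\quad\textrm{where }w=\frac1{4\alpha\omega}\,{\rm Im}\,\frac{U+V}\zeta .
$$
Fix $\varepsilon=\frac12\min\{\alpha,\omega\}$. Take $r>0$ so small that $|w|^{q-1}\le\varepsilon\max\{|U|,|V|\}$ on $D=\{|U|\le r,\,|V|\le r\}$. In the cone $\{|V|\le|U|\le r,\ U\neq0\}$ we have
\begin{equation}\label{eq:cone}
|U'/U-\zeta|\le\varepsilon ,
\end{equation}
and $|V|$ decreases wherever $|V|=|U|$. So an orbit starting in the cone stays in it until it reaches $|U|=r$.

We use the stable and unstable manifold theorem, reducing $r$ if necessary. The points whose backward orbit stays in $D$ form a $C^1$ graph $V=\Gamma(U)$, $|U|\le r$, with $\Gamma(U)=o(|U|)$ and $|\Gamma(U)|\le|U|$. Their orbits tend to $0$ exponentially in backward time, and so do the solutions of the linearized system that start tangent to the graph. The analogous statements hold in forward time for the stable manifold.

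\smallskip
$(i)$ For $s$ near $-\infty$ the orbit of $w$ lies on the graph of $\Gamma$. Hence $4\alpha\omega\,w={\rm Im}(U/\zeta)+o(|U|)$, while $\arg U\to-\infty$ by (\ref{eq:cone}). This proves the claim at $-\infty$. For $+\infty$, consider $w(-s)$.

\smallskip
$(ii)$ Put $\gamma(\vartheta)=(re^{i\vartheta},\Gamma(re^{i\vartheta}))$. The orbit of the ground state passes through some point $p=\gamma(\vartheta_0)$. Since $p$ is not an equilibrium, $\Sigma=\{H=0\}$ is a $C^1$ hypersurface near $p$. It contains $\gamma$, and also a two-dimensional $C^1$ disc $W\ni p$ of the stable manifold. Near $p$ we write $W=\Psi^{-1}(0)$, where $\Psi$ is a $C^1$ function on $\Sigma$ with $d\Psi\ne0$.

The vector $\gamma'(\vartheta_0)$ is tangent to the unstable manifold. It is not parallel to the flow, because $|U|$ is constant along $\gamma$. If it were tangent to $W$, it would generate an $H^2$ solution to (\ref{eq:lin}) that is not a multiple of $w'$. By Theorem \ref{T:ODE} this is impossible. So we can fix a small $\eta>0$ such that $\Psi\circ\gamma$ is defined on $[\vartheta_0-\eta,\vartheta_0+\eta]$ and has opposite signs at the endpoints.

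For small $\delta>0$, let $w_\delta$ be the solution with $(w,w',w'',w''')(0)=(\delta,0,G(\delta),0)$. It is even, it has $H=0$, and $U(0)=V(0)\neq0$. Let $\tau_\delta$ be the first positive time at which $|U|=r$, and let $p_\delta\in\Sigma$ be the corresponding point. By (\ref{eq:cone}), $\tau_\delta$ depends continuously on $\delta$, and $\tau_\delta\to\infty$ as $\delta\to0$.

Since $U(0)/\delta\to\zeta(1-\bar\zeta^2)\ne0$, we can choose $\arg U(0)$ continuous and bounded in $\delta$. Then
$$
\vartheta(\delta)=\arg U(0)+\int_0^{\tau_\delta}{\rm Im}\,\frac{U'}U\,ds
$$
is a continuous argument of $U(\tau_\delta)$, and it tends to $\infty$ as $\delta\to0$. Any limit point of $p_\delta$ has its backward orbit in $D$. Therefore
$$
|p_\delta-\gamma(\vartheta(\delta))|\to0\quad\textrm{as }\delta\to0 .
$$

For every large $n$ there is an interval of values of $\delta$ that $\vartheta$ maps onto $2\pi n+[\vartheta_0-\eta,\vartheta_0+\eta]$, sending endpoints to endpoints. These intervals tend to $0$. For large $n$ the function $\delta\mapsto\Psi(p_\delta)$ is defined on the $n$-th interval and changes sign there. We obtain $\delta_n\to0$ with $p_{\delta_n}\in W$, and then $w_{\delta_n}\in H^2(\R)$.

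A nonzero function in $H^2(\R)$ has at most one center of symmetry. So different values of $\delta_n=w_{\delta_n}(0)$ give solutions that do not agree up to translation and sign.
\QED

\section{Radial solutions}\label{S:radial}

We return to (\ref{eq:problem}) through the Emden--Fowler transform
$$
u(x)=|x|^{-\frac{N-4}2}w(-\log|x|).
$$
As shown in \cite[Section 3]{BM}, it identifies the radial functions in $\mathcal D^{2,2}(\R^N)$ with $H^2(\R)$. With
\begin{equation}\label{eq:AB}
A=\gamma_N+2~,\qquad B^2=\gamma_N^2-\lambda,
\end{equation}
one has
$$
\int_{\R^N}\!\big(|\Delta u|^2-\lambda|x|^{-4}u^2\big)dx=|\Sf^{N-1}|\,Q(w)~,\quad\int_{\R^N}\!|x|^{-\beta}|u|^qdx=|\Sf^{N-1}|\,\|w\|_q^q .
$$
Radial solutions to (\ref{eq:problem}) correspond to nontrivial $H^2$ solutions to (\ref{eq:ODE}), and dilations correspond to translations.

\bigskip
\noindent{\bf Proof of Theorem \ref{T:unique}.}
Radial ground states correspond to ground states of (\ref{eq:ODE}), so uniqueness follows from Theorem \ref{T:ODE}. The identity $u(x)=|x|^{4-N}u(x/|x|^2)$ says that $w$ is even. The linearized equation is transformed into (\ref{eq:lin}), and $\frac{N-4}2u+x\cdot\nabla u$ into $-w'$.
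\QED

\noindent{\bf Proof of Theorem \ref{T:sharp}.}
By (\ref{eq:AB}), $A^2-B^2=(N-2)^2+\lambda<0$. Hence Theorem \ref{T:focus} applies.
\QED

\section{Symmetry and breaking symmetry}\label{S:symmetry}

We keep the notation (\ref{eq:AB}), and let $d\sigma$ be the uniform probability measure on $\Sf^{N-1}$. For a general $u\in\mathcal D^{2,2}(\R^N)$ we write $u(x)=|x|^{-\frac{N-4}2}v(-\log|x|,x/|x|)$. Then
$$
|x|^{N/2}\Delta u=v_{ss}-2v_s-\gamma_Nv+\Delta_\sigma v .
$$
Integrating by parts, we see that the quotient defining $S_q(\lambda)$ equals $|\Sf^{N-1}|^{1-2/q}\mathcal Q(v)/\|v\|_q^2$, where the norm is taken with respect to $ds\,d\sigma$ and
$$
\mathcal Q(v)=\int Q(v(\cdot,\sigma))\,d\sigma+\iint\big(2|\nabla_\sigma v_s|^2+|\Delta_\sigma v|^2+2\gamma_N|\nabla_\sigma v|^2\big)ds\,d\sigma .
$$

For part $(i)$ of Theorem \ref{T:symmetry} we combine one-dimensional estimates with an inequality on the sphere, as was done for second-order problems in \cite{DEL12}. We need two known facts. First, by \cite{BVV,Be}, for $2<q\le\frac{2(N-1)}{N-3}$ and $f\in H^1(\Sf^{N-1})$,
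\begin{equation}\label{eq:Beckner}
\Big(\int|f|^qd\sigma\Big)^{2/q}\le\int f^2d\sigma+\frac{q-2}{N-1}\int|\nabla_\sigma f|^2d\sigma .
\end{equation}
Second, by \cite{Na}, the infimum
$$
C_q=\inf_{\phi\in H^1(\R)\setminus\{0\}}\frac{2\|\phi'\|_2^2+K\|\phi\|_2^2}{\|\phi\|_q^2}
$$
is achieved by the positive even solution $\phi\in H^2(\R)$ to $-\phi''+\frac K2\phi=\phi^{q-1}$.

\bigskip
\noindent{\bf Proof of Theorem \ref{T:symmetry} $(i)$.}
We test the equation for $\phi$ with $\phi$ and with $\phi^{q-1}$, and use $|\phi'|^2=\frac K2\phi^2-\frac2q\phi^q$. This gives
$$
\frac{\|\phi'\|_2^2}{\|\phi\|_2^2}=\frac K2\,\frac{q-2}{q+2}~,\qquad\frac{\|\phi''\|_2^2}{\|\phi\|_2^2}=\frac{K^2}4\,\frac{(q-2)^2(2q-1)}{(q+2)(3q-2)} .
$$
Hence $\lambda>\lambda_1(q)$ is equivalent to $(q-2)Q(\phi)<(N-1)(2\|\phi'\|_2^2+K\|\phi\|_2^2)$. Since $I\le Q(\phi)/\|\phi\|_q^2$, it implies
$$
\theta:=\frac{(q-2)I}{(N-1)C_q}<1 .
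$$

Let $v\in C_c^\infty(\R\times\Sf^{N-1})$, and put
$$
f(\sigma)=\|v(\cdot,\sigma)\|_{L^q(\R)}~,\qquad\mathcal R(v)=\iint\big(2|\nabla_\sigma v_s|^2+K|\nabla_\sigma v|^2\big)ds\,d\sigma .
$$
The function $f$ is Lipschitz, and $|\nabla_\sigma f|\le\|\nabla_\sigma v(\cdot,\sigma)\|_{L^q(\R)}$. Applying the definition of $C_q$ to $s\mapsto|\nabla_\sigma v(s,\sigma)|$, we get $\mathcal R(v)\ge C_q\int|\nabla_\sigma f|^2d\sigma$. Moreover, $\int|\Delta_\sigma v|^2d\sigma\ge(N-1)\int|\nabla_\sigma v|^2d\sigma$. With (\ref{eq:Beckner}), these inequalities give
$$
\mathcal Q(v)\ge I\int f^2d\sigma+\mathcal R(v)\ge I\,\|v\|_q^2+(1-\theta)\mathcal R(v).
$$
By density, the inequality between the first and the last term holds for every $u\in\mathcal D^{2,2}(\R^N)$. So $S_q(\lambda)=S_q^{\rm rad}(\lambda)$, and every extremal has $\mathcal R(v)=0$, that is, it is radial. Theorem \ref{T:unique} now identifies the extremals.

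It remains to check that $\lambda_1(q)<0$. The function $\lambda_1$ is increasing, and at $q=\frac{2(N-1)}{N-3}$ we have
$$
\gamma_N^2-\lambda_1(q)=\frac K{4(N-2)}\left[(N-1)^2(N-3)-4A-\frac{(3N-1)K}{N(N-3)}\right].
$$
For $N\ge5$ one has $2\gamma_N<K<\frac23N(N-3)$. Hence the bracket exceeds $N^3-6N^2+9N-11>2(N-2)\gamma_N$, and the right hand side exceeds $\gamma_N^2$.
\QED

\noindent{\bf Proof of Theorem \ref{T:symmetry} $(ii)$.}
Assume that $S_q(\lambda)=S_q^{\rm rad}(\lambda)$. Then the ground state $w$ of (\ref{eq:ODE}) minimizes $\mathcal Q(v)/\|v\|_q^2$. As in \cite[Section 5]{BM}, we take the second variation in the direction $w\varphi$, where $\varphi$ is a first spherical harmonic with $\int\varphi^2d\sigma=1$. We obtain $\mathcal Q(w\varphi)\ge(q-1)\|w\|_q^q=(q-1)Q(w)$, that is,
\begin{equation}\label{eq:stable}
(q-2)Q(w)\le(N-1)\big(2\|w'\|_2^2+K\|w\|_2^2\big).
\end{equation}
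The Hamiltonian of (\ref{eq:ODE}) vanishes along $w$. Integrating it over $\R$ gives
$$
\frac32\|w''\|_2^2+A\|w'\|_2^2+\frac1qQ(w)=\frac{B^2}2\|w\|_2^2 ,
$$
and therefore
$$
(q-2)Q(w)=4q\big(\|w''\|_2^2+A\|w'\|_2^2\big)\ge8A\|w'\|_2^2 .
$$
We insert this bound and $Q(w)>B^2\|w\|_2^2$ into (\ref{eq:stable}), and find
$$
\Big(1-\frac{N-1}{4A}\Big)(q-2)B^2<(N-1)K .
$$
Since $4A=N^2-4N+8$, this says that $\lambda>\lambda_2(q)$.
\QED

\begin{thebibliography}{99}
\footnotesize

\bibitem{AT} C. J. Amick, J. F. Toland, Homoclinic orbits in the dynamic phase-space analogy of an elastic strut, {\em European J. Appl. Math.} 3 (1992), 97--114.

\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, {\em Ann. of Math.} 138 (1993), 213--242.

\bibitem{BV} J. B. van den Berg, R. C. Vandervorst, Second order Lagrangian Twist systems: simple closed characteristics, {\em Trans. Amer. Math. Soc.} 354 (2002), 1393--1420.

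\bibitem{BM} M. Bhakta, R. Musina, Entire solutions for a class of variational problems involving the biharmonic operator and Rellich potentials, {\em Nonlinear Anal.} 75 (2012), 3836--3848; arXiv:1112.0154.

\bibitem{BVV} M.-F. Bidaut-V\'eron, L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, {\em Invent. Math.} 106 (1991), 489--539.

\bibitem{BCSN} D. Bonheure, J.-B. Casteras, E. Moreira dos Santos, R. Nascimento, Orbitally stable standing waves of a mixed dispersion nonlinear Schr\"odinger equation, {\em SIAM J. Math. Anal.} 50 (2018), 5027--5071.

\bibitem{BCT} B. Buffoni, A. R. Champneys, J. F. Toland, Bifurcation and coalescence of a plethora of homoclinic orbits for a Hamiltonian system, {\em J. Dynam. Differential Equations} 8 (1996), 221--279.

\bibitem{BS} B. Buffoni, E. S\'er\'e, A global condition for quasi-random behavior in a class of conservative systems, {\em Comm. Pure Appl. Math.} 49 (1996), 285--305.

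\bibitem{BLS} L. Bugiera, E. Lenzmann, J. Sok, On symmetry and uniqueness of ground states for linear and nonlinear elliptic PDEs, {\em SIAM J. Math. Anal.} (2022).

\bibitem{CT} A. R. Champneys, J. F. Toland, Bifurcation of a plethora of multi-modal homoclinic orbits for autonomous Hamiltonian systems, {\em Nonlinearity} 6 (1993), 665--721.

\bibitem{De} R. L. Devaney, Homoclinic orbits in Hamiltonian systems, {\em J. Differential Equations} 21 (1976), 431--438.

\bibitem{DEL12} J. Dolbeault, M. J. Esteban, M. Loss, Symmetry of extremals of functional inequalities via spectral estimates for linear operators, {\em J. Math. Phys.} 53 (2012), 095204.

\bibitem{DEL16} J. Dolbeault, M. J. Esteban, M. Loss, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces, {\em Invent. Math.} 206 (2016), 397--440.

\bibitem{FK} R. L. Frank, T. K\"onig, Classification of positive singular solutions to a nonlinear biharmonic equation with critical exponent, {\em Anal. PDE} 12 (2019), 1101--1113.

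\bibitem{Ha} J. H\"arterich, Cascades of reversible homoclinic orbits to a saddle-focus equilibrium, {\em Phys. D} 112 (1998), 187--200.

\bibitem{KV} W. D. Kalies, R. C. A. M. VanderVorst, Multitransition homoclinic and heteroclinic solutions of the extended Fisher--Kolmogorov equation, {\em J. Differential Equations} 131 (1996), 209--228.

\bibitem{KR} C. Klein, S. Roudenko, Ground states to bi-harmonic nonlinear Schr\"odinger equations with competing dispersion, arXiv:2609.13783.

\bibitem{LS} E. Lenzmann, J. Sok, A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order, {\em Int. Math. Res. Not.} (2021).

\bibitem{Na} B. Sz.-Nagy, \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung, {\em Acta Sci. Math. (Szeged)} 10 (1941), 64--74.

\bibitem{PT} L. A. Peletier, W. C. Troy, {\em Spatial Patterns: Higher Order Models in Physics and Mechanics}, Birkh\"auser, 2001.

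\bibitem{Pe} M. A. Peletier, Generalized monotonicity from global minimization in fourth-order ordinary differential equations, {\em Nonlinearity} 14 (2001), 1221--1238.

\bibitem{Yan} Y. Yan, Classification of positive radial solutions to a weighted biharmonic equation, arXiv:2105.10363.

\end{thebibliography}

\end{document}
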